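# The Limits of Cooperation in Fixed and Fluid Organizations

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much cooperation the best fixed structure can support in the Glance–Huberman model of collective action, and prove that a fluid organization exceeds it. The comparison covers all symmetric weighted networks of any size and is exact in the limit of long horizons. Suppose that agents at the desired level of clustering need a fraction θ of their partners to cooperate. A fixed structure can recover from general defection to nearly complete cooperation in subexponential time exactly when θ ≤ 1/2. Given unlimited time, it can do so exactly when θ ≤ 3/4. Above each limit we obtain the optimal level of cooperation in closed form. A simple rule of moving and breaking away gives nearly complete cooperation all the way up to θ = 1, in a time independent of the size of the organization.

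## 1 Introduction

Organizations face conflicting demands on their structure. Production often calls for large groups, while voluntary contribution is easiest to secure in small ones. Glance and Huberman [1] proposed that fluidity eases this conflict. In their simulations, agents who could change clusters or strike out alone cooperated more than agents held in a flat group or a fixed hierarchy. They expected similar behavior in more general networks.

Their evidence concerns particular small structures, and leaves open whether a better fixed design would do as well as a fluid one. We settle this by optimizing over all fixed designs at a prescribed level of clustering.

The answer depends on the time allowed. Over subexponential times, a fixed structure must spread cooperation by a cascade from loosely connected members to heavily connected ones. We find the exact proportion of heavily connected cooperators that a cascade can yield. Over unlimited times, rare errors of perception also matter. Ties of unequal strength can make errors that start cooperation far more frequent than errors that end it. This raises the familiar contagion threshold of one half to three quarters, and no network does better.

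We then show that a fluid organization passes both limits. Its members need only the noisy observations of output that the original model provides, together with the sizes of the clusters they inspect. Once the organization has settled, moves are exponentially rare.

## 2 Organizations as Networks

Following [1], we describe a structure on $N$ agents by a symmetric matrix $A$ with $0\le a_{ij}\le1$ and $a_{ii}=1$. The rescaled size seen by agent $i$, and its weight on a set $X$, are

$$n_i=\sum_j a_{ij},\qquad a_i(X)=\sum_{j\in X}a_{ij}.$$

A flat group has all entries equal to 1. In a hierarchy the entries decay with distance in a tree. By a *fixed structure* we mean any such matrix $A$, hierarchical or not, that is constant in time. In a *fluid* organization the agents alter $A$ as they go.

The benefits of mobility have been studied from several directions since [1]. Oechssler [2] and Ely [3] showed that a choice of location leads players of a coordination game to the efficient convention. Aktipis [4] simulated agents who walk away from unproductive groups. Weber [5] found experimentally that efficient coordination in large groups can be built by growing small ones. Our fluid rule uses both of these last ideas. Su, McAvoy and Plotkin [6] showed that switching among networks can favor cooperation even when each of those networks alone opposes it.

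These studies do not compare a fluid population with the best of all fixed networks. That comparison is our subject.

## 3 Conditional Cooperation

We use the decision rule of Huberman and Glance [7, Eq. 2.6], with no delay in information. Let $b>c$ be the benefit and cost of a contribution, $H$ the horizon length and $\alpha$ the reevaluation rate. Put

$$\beta=b/c,\qquad K=H\alpha(b-c)/c,\qquad u_i=n_i/K.$$

Agent $i$ either cooperates ($x_i=1$) or defects ($x_i=0$). Measuring time in units of $1/\alpha$, agents revise at the times of independent Poisson processes of rate 1.

A revising agent receives a fresh signal of each action, correct with probability $p\in(1/2,1)$. Write $q=1-p$ and $r=p-q$. We generate the signals from independent uniform variables $U_j$ on $[0,1]$, so that the perceived output is

$$Y_i=\sum_j a_{ij}\,\mathbf 1\{U_j\le q+rx_j\}.$$

The agent cooperates exactly when

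$$Y_i/n_i>f_i^{crit}=(n_i-\beta)/K. \tag{1}$$

This rule is monotone in the actions, so general defection is the worst initial state for a fixed structure. We start fixed structures there. Since $\sum_j a_{ij}^2\le n_i$, Hoeffding's inequality [8] gives

$$\Pr(Y_i-\mathbb EY_i\ge y)\le e^{-2y^2/n_i}\qquad(y\ge0), \tag{2}$$

and the same bound holds for the lower tail.

An isolated agent always cooperates, so structures must be compared at a given level of clustering, as [1] recognized. Fix a number $s$, and call an agent *effective* if it cooperates and has $n_i\ge sK$. Let $\mathcal E(T)$ be the expected fraction of effective agents, averaged over $[0,T]$. Let $\mathcal E(\infty)$ be its limit as $T\to\infty$.

Unless stated otherwise,

$$1/2<s<p,$$

and $K$ is large, with $p,\beta,s$ fixed. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. They never depend on $K$, $N$ or $T$.

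For large $K$, an agent of size $sK$ needs a fraction

$$\theta=(s-q)/r$$

of its partners to be cooperating. This connects (1) with coordination games on networks. Morris [9] showed that best responses cannot spread an action with threshold above $1/2$ from a finite set through an undirected network. Pęski [10] extended that argument to independent random thresholds. In the limit of vanishing errors, Pęski [11] and Newton [12] gave asymmetry conditions under which the risk-dominant action is selected on any network. Kreindler and Young [13] bounded the time for a superior innovation to spread, uniformly over networks.

Here the designer can lower some thresholds by leaving agents loosely connected. Moreover, the error rate is fixed while $N$ is unrestricted, so errors may always be present somewhere. Our upper bounds must allow for both features.

## 4 What Structures Can Sustain

We begin with groups in which everyone is heavily connected, then optimize over all fixed structures. After that we analyze a fluid organization and compare the results.

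### Flat groups

For flat groups, the change in long-run behavior at $f^{crit}=1/2$ was identified in [7]. We need a version valid on any network, even when a set $P$ of agents is conceded to cooperation. The proof compares a state with its mirror image, as in [11, 12]. It obtains a bound uniform in $N$ by running exponentially many copies of the process with disjoint sets of cooperators.

**Lemma 1.** *Let $P$ be a set of agents and $\delta>0$. Suppose every $i\notin P$ has $n_i\ge n_0\ge 8/\delta^2$ and*

$$f_i^{crit}\ge \frac12+\frac{r\,a_i(P)}{2n_i}+\delta. \tag{3}$$

*Then $\Pr(x_i(t)=1)\le 4e^{-\delta^2n_0/2}$ for all $i\notin P$ and all $t\ge0$.*

*Proof.* By monotonicity we may force the agents of $P$ to cooperate forever. Let $O$ be the complement of $P$. Fix $i\in O$ and write $n=n_i$. For $X\subseteq O$, let $Y(X)$ be the output perceived by $i$ when the cooperators are $P\cup X$. Let $\pi_i(X)$ be the probability that $i$ then chooses to cooperate. With $\rho=2e^{-\delta^2n_0/2}<1$, we first show that

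$$\pi_i(O\setminus X)\le\rho\,[1-\pi_i(X)]\qquad\text{if } a_i(X)\ge a_i(O)/2. \tag{4}$$

Put $\mu=n/2+ra_i(P)/2$ and $y=r[a_i(X)-a_i(O)/2]\ge0$. The variables

$$Z=Y(O\setminus X)-(\mu-y),\qquad Z'=(\mu+y)-Y(X)$$

have mean zero. By (3),

$$\pi_i(O\setminus X)\le\Pr(Z>y+\delta n),\qquad 1-\pi_i(X)\ge\Pr(Z'\ge y).$$

Both $Z$ and $Z'$ are sums of independent terms, and their terms for $j\in O$ have the same laws. For $j\in P$ the terms are distributed as $a_{ij}(\xi-p)$ and $a_{ij}(p-\xi)$ respectively, where $\xi$ is Bernoulli($p$). For odd $k$, the $k$th moment of $p-\xi$ is $qp^k-pq^k\ge0$. Hence $\mathbb Ee^{\gamma Z}\le\mathbb Ee^{\gamma Z'}$ for $\gamma\ge0$. Also $\max Z\le\max Z'$.

If $\max Z'\le y+\delta n/2$, the left side of (4) is zero. Otherwise choose $\gamma$ so that $Z'$ has mean $y+\delta n/2$ under the law tilted by $e^{\gamma Z'}$. Under every tilt the variance is at most $n/4$. The variance is the derivative of the tilted mean, so $\gamma\ge2\delta$. By Chebyshev's inequality, the tilted law puts mass at least $1/2$ within $\delta n/4$ of its mean. Therefore

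$$\Pr(Z'\ge y)\ge\tfrac12e^{-\gamma(y+3\delta n/4)}\,\mathbb Ee^{\gamma Z'}.$$

Markov's inequality gives

$$\Pr(Z>y+\delta n)\le e^{-\gamma(y+\delta n)}\,\mathbb Ee^{\gamma Z'}.$$

The ratio is at most $2e^{-\gamma\delta n/4}\le\rho$, which proves (4).

Now let $M=\lfloor1/\rho\rfloor$, and let $X_1,\dots,X_M\subseteq O$ be disjoint. We claim that

$$\sum_{k=1}^M\pi_i(X_k)\le1. \tag{5}$$

If some $X_k$ has $a_i(X_k)\ge a_i(O)/2$, every other term is at most $\rho[1-\pi_i(X_k)]$, by (4) and monotonicity. If none does, applying (4) to the complements shows that every term is at most $\rho$. In both cases (5) follows.

Run $M$ copies of the process with common revision times, and let $X_k$ be the set of cooperators in $O$ in copy $k$. These sets start empty. When $i\in O$ revises, select copy $k$ with probability $\pi_i(X_k)$, and no copy with the remaining probability. This is possible by (5). Let $i$ cooperate in the selected copy and defect in the others.

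Each copy has the correct law, and the sets remain disjoint. Thus $\Pr(x_i(t)=1)\le1/M\le2\rho$. ∎

Taking $P=\varnothing$ and $\delta=(s-1/2)/2$ gives our first result.

**Theorem 1.** *In any fixed structure with all $n_i\ge sK$, each agent cooperates with probability at most $Ce^{-\kappa K}$ at every time.*

This covers flat groups and the regular hierarchies of [1], whatever their depth.

### Fixed structures: cascades

A better design includes agents of smaller size, who cooperate more readily and encourage the rest. Define

$$u_*=\max(1/4,q),\qquad F(s)=\frac{u_*(1/2-u_*)}{u_*(1/2-u_*)+s(s-1/2)},$$

$$G(s)=\min\left\{1,\ \frac{r}{(2s-1)(4s-r)}\right\}.$$

For $p\ge3/4$, the first formula reduces to $F(s)=(4s-1)^{-2}$.

**Theorem 2.** *If $T_K\to\infty$ and $\log T_K=o(K)$, then*

$$\lim_{K\to\infty}\ \sup_{N,A}\ \mathcal E(T_K)=F(s),$$

*where the supremum is over all fixed structures.*

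Both this theorem and the next use an adaptation of Morris's counting argument [9]. Put

$$\varphi_1(u)=u-q,\qquad\varphi_2(u)=2u-1,\qquad\sigma_k(u)=u\left[\frac r2-\max\{\varphi_k(u),0\}\right].$$

Each $\sigma_k$ decreases on $[1/2,\infty)$. Their maxima over $u\ge0$ are $\sigma_1^*=u_*(1/2-u_*)$ and $\sigma_2^*=r/4$. Substitution gives

$$\frac{\sigma_1^*}{\sigma_1^*-\sigma_1(s)}=F(s),\qquad \frac{\sigma_2^*}{\sigma_2^*-\sigma_2(s)}=\frac r{(2s-1)(4s-r)}. \tag{6}$$

**Lemma 2.** *Let $S$ be an ordered list of distinct agents, and let $e_i$ be the weight of $i$ on its predecessors. Let $R$ be a set of agents, $k\in\{1,2\}$ and $0<\delta\le1/4$. Suppose that*

$$re_i/n_i\ge\varphi_k(u_i)-4\delta\qquad\text{for all } i\in S\setminus R. \tag{7}$$

*Then the number $N_s$ of agents in $S\setminus R$ with $u_i\ge s$ satisfies*

$$N_s\le\frac{(\sigma_k^*+8\delta)N+\frac12\sum_{i\in R}u_i}{\sigma_k^*-\sigma_k(s)}.$$

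*Proof.* Each tie within $S$ is counted once in $\sum_S e_i$ and twice in $\sum_S n_i$. Hence

$$\sum_{i\in S}r(n_i/2-e_i)/K\ge0.$$

For $i\notin R$, condition (7) and $e_i\le n_i$ imply $u_i\le2$. Since also $e_i\ge0$, the summand is at most $\sigma_k(u_i)+8\delta$. For $i\in R$ it is at most $u_i/2$. Thus

$$0\le(N-N_s)\sigma_k^*+N_s\sigma_k(s)+8\delta N+\tfrac12\sum_{i\in R}u_i.\qquad∎$$

*Proof of Theorem 2, upper bound.* Fix a small $\delta$ and let $K\ge\max(\beta/\delta,\delta^{-2})$. List the agents that have cooperated by time $T$ in order of first cooperation.

Let $R$ contain those agents with $u_i\ge\delta$ whose perceived output exceeded its conditional mean by more than $\delta n_i$ at some revision up to time $T$. By (2),

$$\mathbb E\sum_{i\in R}(1+u_i)\le T\sum_{i:\,u_i\ge\delta}(1+u_i)e^{-2\delta^2Ku_i}\le2NTe^{-2\delta^3K}.$$

When $i$ first cooperates, only its predecessors can be cooperating. If $i\notin R$ and $u_i\ge\delta$, rule (1) therefore gives

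$$u_i-\beta/K<q+re_i/n_i+\delta.$$

So (7) holds with $k=1$. It holds trivially when $u_i<\delta$.

At most $N_s+|R|$ agents are effective at any time up to $T$. Lemma 2 and (6) now give

$$\mathcal E(T)\le F(s)+C\big(\delta+Te^{-2\delta^3K}\big),$$

with $C$ depending only on $p$ and $s$. Put $T=T_K$, let $K\to\infty$, and then let $\delta\to0$.

*Lower bound.* Arrange agents in layers $B_0,\dots,B_{2L}$. An agent of layer $\ell$ has ties of total weight $u_\ell K$ to other agents, where

$$u_0=q/2,\qquad u_1=\dots=u_L=u_*,\qquad u_{L+1}=\dots=u_{2L}=s.$$

It spreads a share $w_\ell$ of this weight evenly over the preceding layer, and the rest over the next layer. In the last layer the rest goes to the other members of that layer.

Take $w_0=0$. For $\ell\ge1$, take $w_\ell$ slightly above $(u_\ell-q)/r$, with a common value $w'<1/2$ for $\ell\le L$ and a common value $w''\in(1/2,1)$ for $\ell>L$. The weights are symmetric when

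$$|B_{\ell-1}|\,u_{\ell-1}(1-w_{\ell-1})=|B_\ell|\,u_\ell w_\ell.$$

We may make the $u_\ell$ and $w_\ell$ rational by arbitrarily small changes, rounding $s$ upward. These equations then have integer solutions large enough that all weights are at most 1.

The layers shrink geometrically on both sides of the boundary between $B_L$ and $B_{L+1}$. Summing the two series shows that, as $L\to\infty$, the ratio of agents beyond layer $L$ to the remaining agents tends to

$$\frac{u_*(1-2w')}{s(2w''-1)}.$$

As $w'$ and $w''$ approach their lower bounds, this tends to $\sigma_1^*/[s(s-1/2)]$. The proportion of agents of size at least $sK$ can thus be made arbitrarily close to $F(s)$.

Fix these parameters and choose $\delta>0$ with $q+rw_\ell(1-\delta)>u_\ell$ for all $\ell$. If at most a fraction $\delta$ of the preceding layer defects, then by (2) a revising agent defects with probability at most $e^{-\kappa K}$. Let $y_\ell(t)$ be the expected fraction of defectors in layer $\ell$, with $y_{-1}=0$. Markov's inequality gives

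$$y_\ell'\le-y_\ell+y_{\ell-1}/\delta+e^{-\kappa K}.$$

Integrating and inducting on $\ell$, the time average of every $y_\ell$ is at most $C(1/T+e^{-\kappa K})$. This tends to zero for $T=T_K$. ∎

### Fixed structures: the long run

When time is unlimited, a cascade is no longer the best design.

**Theorem 3.** *With the supremum over all fixed structures,*

$$\lim_{K\to\infty}\ \sup_{N,A}\ \mathcal E(\infty)=G(s).$$

*The upper bound $G(s)+o(1)$ also holds uniformly at all finite times.*

Note that $G(s)=1$ exactly when $s\le(2p+1)/4$, that is, when $\theta\le3/4$.

*Proof, upper bound.* Fix a small $\delta$ and let $K\ge\max(\beta/\delta,16/\delta^2)$. Start with $P$ empty. While some agent outside $P$ violates (3), add it to $P$.

In the order of addition, each member of $P$ satisfies $re_i/n_i>2u_i-1-4\delta$. So Lemma 2 applies with $k=2$ and $R=\varnothing$.

Every agent left outside $P$ satisfies (3), and hence has $n_i\ge K/2$. So Lemma 1 applies to those agents. At any time, the expected fraction of effective agents is therefore at most

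$$\frac{r+32\delta}{(2s-1)(4s-r)}+4e^{-\delta^2K/4}.$$

Let $K\to\infty$ and then $\delta\to0$.

*Lower bound.* Each agent will have many weak ties and comparatively few strong ones. Misreading the strong ties will be enough to start cooperation, while ending it will require misreading the weak ties.

**Step 1: shares.** Agents belong to generations $k=0,\dots,L$, and have ties of total weight $u_kK$ to other agents. Take $u_0$ slightly below $1/2$ and $w_0=0$. For $k\ge1$, take $u_k=s$ and $w_k=w$, where $w$ is slightly above $(2s-1)/r$. Then

$$rw_k>2u_k-1,\qquad w_k<u_k/p.$$

The second inequality uses $s<p$.

Choose $v_k$ slightly below $1-u_k/p$, and put $z_k=1-w_k-v_k>0$. We obtain

$$p(w_k+z_k)>u_k,\qquad pw_k+v_k+qz_k>u_k.$$

Indeed, at $v_k=1-u_k/p$ the left side of the last inequality equals $1+rw_k-u_k$. As before, we may take all sizes and shares rational. Fix a small $\delta>0$, and then any $K$ so large that

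$$(p-4\delta)(w_k+z_k)>u_k+1/K, \tag{8}$$

$$(p-\delta)w_k+v_k+(q-\delta)z_k>u_k+1/K. \tag{9}$$

Since $n_i=u_kK+1$ and $\beta>1$, an agent of generation $k$ cooperates whenever $Y_i/(u_kK)>u_k+1/K$.

**Step 2: the network.** Choose a large integer $d_{L+1}$, and set $d_g=d_{g+1}^2$ for $g=L,\dots,0$. A *unit of rank $g$* consists of blocks $B_g,\dots,B_L$, where $B_k$ contains agents of generation $k$.

There is one unit of rank 0, with $|B_0|=d_0$. In every unit, block $B_k$ is divided into teams of $d_{k+1}$ agents. If $k<L$, each of these teams *sponsors* its own new unit of rank $k+1$.

An agent of $B_k$ divides its weight into three shares, each spread evenly:

1. The share $w_k$ goes to the preceding block of its unit, or to the sponsoring team if $B_k$ is the first block. This share is absent in generation 0.
2. The share $z_k$ goes to the next block, or to the other members of $B_L$ if $k=L$.
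3. The share $v_k$ goes to the first block of the unit that its team sponsors, or to its teammates if $k=L$.

Weights assigned to the same partner add. The matrix is symmetric if, in a unit of rank $g$,

$$|B_g|\,sw=d_gu_{g-1}v_{g-1}\quad(g\ge1),\qquad |B_{k+1}|\,sw=|B_k|\,u_kz_k.$$

Thus every block of that unit has size a fixed rational multiple of $d_g$. If $d_{L+1}$ is a sufficiently large multiple of the denominators, all divisibility requirements hold and all weights are at most 1.

Let $N_k$ be the total number of agents of generation $k$. Then $N_{k+1}sw=N_ku_k(1-w_k)$. As $L\to\infty$, the proportion of agents outside generation 0 tends to 1 if $w\le1/2$, and otherwise to

$$\frac{u_0}{u_0+s(2w-1)}.$$

As $u_0\uparrow1/2$ and $w\downarrow(2s-1)/r$, this limiting proportion tends to $G(s)$.

For large $K$ every threshold lies in $(0,1)$. The chain is therefore irreducible, and $\mathcal E(\infty)$ is given by its stationary law. It suffices to prove the following for all large $d_{L+1}$, with constants independent of $d_{L+1}$.

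> **Claim.** In the stationary process, all members of a given unit of rank $g$ cooperate throughout a given interval of length $d_g$, except with probability at most $e^{-\kappa d_g}$.

We use induction on $g$ and write $d=d_g$. Let $\Omega$ be the event that the sponsoring team cooperates throughout $[0,2d]$. For rank 0, let $\Omega$ be the certain event. The sponsors belong to a unit of rank $g'<g$, with $d_{g'}\ge d^2\ge2d$. So by induction $\Pr(\Omega^c)\le e^{-\kappa d^2}$.

The blocks of our unit have sizes between $\kappa d$ and $Cd$. Each nonzero share of type 1 or 2 is spread over at least $\kappa d$ agents. Each share of type 3 is spread over at most $C\sqrt d$ agents. Call the unit *healthy* if at most a fraction $\delta$ of each block defects.

**Step 3: losing health.** Call a revision *unlucky* if less than a fraction $p-\delta$ of the combined weight of types 1 and 2 has $U_j\le p$. By Hoeffding's inequality, this has probability at most $e^{-\kappa d}$.

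Suppose that the sponsors cooperate and at most a fraction $2\delta$ of each block defects. Then defectors carry at most a fraction $3\delta$ of that combined weight. By (8), every revision that is not unlucky results in cooperation.

Let $b_{\min}$ be the smallest block size. Suppose the unit is healthy at time 0 and $\Omega$ holds. Suppose also that during $[0,d]$ the unit has at most $\delta b_{\min}/2$ unlucky revisions, and at most $\delta b_{\min}/2$ members who never revise. By induction over revisions, no block's fraction of defectors exceeds $2\delta$. Every defector at time $d$ has then either never revised or been unlucky at its last revision. So the unit is healthy at time $d$.

The number of unlucky revisions is Poisson with mean $\nu\le Cd^2e^{-\kappa d}$, and it reaches an integer $j$ with probability at most $\nu^j$. The probability of too many members never revising is at most $2^{Cd}e^{-d\delta b_{\min}/2}$. Hence

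$$\Pr(\text{healthy at }0,\ \text{unhealthy at }d)\le e^{-\kappa d^2}. \tag{10}$$

**Step 4: gaining health.** Divide the last $L+1$ time units of $[0,d]$ into unit slots numbered $0,\dots,L$. Let $I$ be the event that, over these slots, every member of each $B_k$ revises exactly once, does so in slot $k$, and draws

- $U_j\le p$ on at least a fraction $p-\delta$ of its type 1 weight,
- $U_j\le q$ on at least a fraction $q-\delta$ of its type 2 weight,
- $U_j\le q$ on all of its type 3 weight.

The last requirement has probability at least $q^{C\sqrt d}$. The first two hold together with probability at least $1/2$, and conditioning on the last can only help them. Different agents draw independently, so

$$\Pr(I)\ge\big(\tfrac12e^{-(L+1)}q^{C\sqrt d}\big)^{Cd}\ge e^{-C'd^{3/2}}.$$

On $I\cap\Omega$, inequality (9) makes the blocks cooperate in succession, whatever the initial state. Since $I$ is independent of the state at time 0,

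$$\Pr(\text{unhealthy at }0,\ \text{healthy at }d)\ge\Pr(\text{unhealthy})\Pr(I)-\Pr(\Omega^c). \tag{11}$$

**Step 5: balance.** In a stationary process, the left sides of (10) and (11) are equal. Therefore

$$\Pr(\text{unhealthy})\le2e^{-\kappa d^2+C'd^{3/2}}.$$

Finally, suppose that the unit is healthy at time 0, that $\Omega$ holds, that none of its revisions in $[0,2d]$ is unlucky, and that all its members revise during $[0,d]$. Then they all cooperate throughout $[d,2d]$. These conditions fail with total probability at most $e^{-\kappa d}$, which proves the Claim. ∎

Bergin and Lipman [14] observed that error rates which vary with the state can select any equilibrium. In this construction every signal has the same error probability $q$, and the selection comes from the network alone.

### Fluid structures

Now let the agents form disjoint clusters, with weight 1 within a cluster and 0 between clusters. Put $m=\lceil sK\rceil$, the size at which we take a cluster to be most productive. Fix a tolerance $\eta$ and a rate $\lambda$ with

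$$0<\eta\le q(p-s)/16,\qquad0<\lambda\le\eta/16.$$

An agent inspects a cluster by drawing fresh signals of its output $Y$. A cluster of size $n$ *passes* if

$$n\le m\qquad\text{and}\qquad Y\ge pn-2\eta K.$$

Thus a cluster passes when it is not overcrowded and its output is close to that expected under full cooperation. Besides revising its action by (1), each agent reviews its position at rate $\lambda$:

- **Breaking away.** If its own cluster does not pass, it leaves and forms a cluster alone.
- **Moving.** Otherwise it picks one of the $N$ agents uniformly. It joins that agent's cluster if the cluster is different from its own, is at least as large, has fewer than $m$ members, and passes.

Agents keep their actions when they relocate. Nobody is expelled, and defectors move as freely as cooperators.

**Theorem 4.** *From any initial partition and any initial actions,*

$$\mathcal E(T)\ge1-C\left(\sqrt{K/T}+K/N+e^{-\kappa K}\right).$$

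*In the long run, the expected number of relocations per agent per unit time is at most $Ce^{-\kappa K}$.*

*Proof.* Write $\varepsilon$ for any bound of the form $Ce^{-\kappa K}$. Such bounds absorb factors polynomial in $K$.

Put $h=\eta K/r$, which is less than $m$. Call a cluster with $n$ members and $D$ defectors *viable* if $n\le m$ and $D\le4h$. Call it *sound* if in addition $D\le h$. Its mean output is $pn-rD$, so (2) gives three facts.

(a) A sound cluster fails inspection with probability at most $\varepsilon$.

(b) A cluster with $D\ge3h$ or $n>m$ passes with probability at most $\varepsilon$.

(c) In a viable cluster with $n>h/2$, a revision results in defection with probability at most $\varepsilon$.

To check (c), note that the mean perceived fraction is at least $\max(q,\,p-4\eta K/n)$, while the threshold is below $\min(n/K,s)$. The margin is at least $q/2$ if $n\le qK/2$, and at least $(p-s)/2$ otherwise.

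Let $N_1$ count the agents in unsound clusters, $N_2$ the agents in sound clusters of size below $m$, and $N_3$ the defectors. Every other agent is effective. Let $\nu_j$ be the average of $\mathbb EN_j/N$ over $[0,T]$. We bound the three averages in turn.

**Step 1: unsound clusters.** Let $\omega(k)=\min(1,2^{k-h})$, so that $\omega(k+1)\le2\omega(k)$. Give a viable cluster the score $\sum_{k=1}^D\omega(k)$, and any other cluster the score $n$. No score exceeds the size of its cluster, so the total score $\Psi$ lies in $[0,N]$.

A cluster of size $n$ receives attempts to join at rate at most $\lambda n$. We now bound the drift of its score.

In a cluster that is not viable, revisions cannot raise the score. By (b), members leave at rate at least $\lambda n(1-\varepsilon)$, and each departure lowers the score by at least 1. Arrivals have rate at most $n\varepsilon$. The drift is at most $-\lambda n+n\varepsilon$.

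In a viable cluster, departures cannot raise the score. Two kinds of event are rare: an arrival when $D\ge3h$, and a choice of defection when $n>h/2$. By (b) and (c), they contribute at most $n\varepsilon$ to the drift. All other events preserve viability, and there are two cases.

- If $D\le h/2$, each such event raises the score by at most $2^{1-h/2}$. The drift is at most $n\varepsilon$.
- If $D>h/2$, defectors switch to cooperation at total rate at least $h/4$, and each switch lowers the score by $\omega(D)$. Arrivals have rate at most $\lambda m\le h/16$, and each raises it by at most $2\omega(D)$. The drift is at most $-h\omega(D)/8+n\varepsilon$. When $D>h$, this is at most $-\lambda n+n\varepsilon$.

New singletons appear at rate at most $\lambda N$ and have score at most $2^{1-h}$. Summing over clusters, the drift of $\Psi$ is at most $-\lambda N_1+N\varepsilon$. Hence

$$\nu_1\le\frac1{\lambda T}+\varepsilon. \tag{12}$$

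By (a), agents break away at total rate at most $\lambda N_1+N\varepsilon$. So the expected number of breakaways by time $T$ is at most $N+NT\varepsilon$.

**Step 2: small clusters.** Let

$$V=\sum_i\max(m-n_i,0),\qquad 0\le V\le mN.$$

A move from a cluster of size $k$ to one of size $l\ge k$ lowers $V$ by $2(l-k)+2\ge2$. A breakaway raises $V$ by at most $2m$. The expected number of moves by time $T$ is therefore at most

$$3mN/2+NT\varepsilon. \tag{13}$$

Together with the count of breakaways, this proves the assertion about relocations.

Among the agents counted by $N_2$, at least $N_2(N_2-m)/2$ ordered pairs $(i,j)$ lie in different clusters and have $n_i\le n_j$. By (a), each such pair produces a move at rate at least $\lambda/(2N)$. Comparing with (13) and using Jensen's inequality,

$$\nu_2^2-\frac mN\,\nu_2\le\frac{6m}{\lambda T}+\varepsilon,\qquad\text{so}\qquad \nu_2\le\frac mN+\sqrt{\frac{6m}{\lambda T}}+\varepsilon. \tag{14}$$

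**Step 3: defectors.** By (c), the drift of $N_3$ is at most $-N_3+N_1+N_2+N\varepsilon$. Thus

$$\nu_3\le1/T+\nu_1+\nu_2+\varepsilon.$$

Since $\mathcal E(T)\ge1-\nu_1-\nu_2-\nu_3$, the theorem follows from (12) and (14) when $T\ge K$. For $T<K$ it is trivial. ∎

### The gain from fluidity

No form of fluidity can extend nearly complete effectiveness to $s>p$. Consider any rule under which relocation preserves actions and the structure used at a revision is determined by the past. For $s>p$, an agent of size at least $sK$ chooses cooperation with probability at most $e^{-\kappa K}$, by (2).

Let $\bar x$ be the time-averaged expected fraction of cooperators, and $\bar\ell$ that of agents of size at least $sK$. Integrating the drift of the number of cooperators gives

$$\bar x\le1-\bar\ell+e^{-\kappa K}+1/T.$$

Hence $\mathcal E(T)\le\min(\bar x,\bar\ell)\le(1+e^{-\kappa K}+1/T)/2$.

The table collects the limiting values for $1/2<s<p$. Its last column evaluates the formulas at $p=0.95$ and $s=0.9$.

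| Organization | Effective fraction | Equals 1 when | Example |
|---|---|---|---|
| Flat group or regular hierarchy | $0$ | never in this range | $0$ |
| Best fixed structure, subexponential time | $F(s)$ | only as $\theta\downarrow1/2$ | $0.148$ |
| Best fixed structure, unlimited time | $G(s)$ | $\theta\le3/4$ | $0.417$ |
| Fluid, with $N,T\gg K$ | $1$ | $\theta<1$ | $1$ |

Lowering $s$ only enlarges the set of effective agents, so both fixed optima equal 1 for $s\le1/2$. The largest sizes compatible with nearly complete effectiveness are therefore $K/2$, $(2p+1)K/4$ and $pK$ in the last three rows. Fluidity multiplies the attainable size by $2p$ over subexponential times, and by $4p/(2p+1)$ in the long run.

## 5 Discussion

The advantage of fluidity reported in [1] holds against every fixed network, and we have found its exact extent. When agents need more than three quarters of their partners to cooperate, no fixed structure matches the fluid rule, however long one waits. Between one half and three quarters, a suitably designed fixed structure does catch up, but only after a time at least exponential in $K$. The fluid organization needs a time of order $K$.

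The reason lies in how each kind of organization uses small groups. Beyond its limit, a fixed structure must keep a positive fraction of its members loosely connected forever. A fluid one lets its members pass through small clusters, begin cooperating there, and then assemble into large ones.

These results concern long horizons, fresh independent signals and no delay. Our fluid rule is a variant of the one simulated in [1]: it has a preferred cluster size and no ties between clusters. Theorem 2 concerns recovery from defection, and a fixed structure that starts out cooperating may remain so for a long time. Finally, the upper bounds apply to all hierarchies, but the networks that we use to attain them are not hierarchies. The exact optimum among irregular trees remains open.
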